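\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\kb}{\Bbbk}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\sHom}{\underline{\textup{Hom}}}
\newcommand{\Ext}{\textup{Ext}}
\newcommand{\End}{\textup{End}}
\newcommand{\rad}{\textup{rad}\,}
\newcommand{\cmp}{\textup{CMP}\,}
\newcommand{\scmp}{\underline{\textup{CMP}}\,}
\newcommand{\md}{\textup{mod}}
\newcommand{\smd}{\underline{\textup{mod}}\,}
\newcommand{\GL}{\textup{GL}}
\newcommand{\Gr}{\textup{Gr}}
\newcommand{\Def}{\textup{Def}}
\newcommand{\bd}{\mathbf d}
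\newcommand{\be}{\mathbf e}
\newcommand{\calt}{\mathcal T}
\newcommand{\caly}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Syzygy categories and singularities of module schemes]{On syzygy categories over Iwanaga-Gorenstein algebras: Singularities of module schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stable syzygy category of an Iwanaga-Gorenstein algebra of Gorenstein dimension at most 1 controls the local geometry of all of its module schemes. The singularity at an arbitrary module depends only on the image of that module in the dg singularity category. As an application, we determine the singularities for every 2-Calabi-Yau tilted algebra of CM-type $\mathbb A$, in particular for the dimer tree algebras, which are wild in general. Their module schemes are reduced, and each irreducible component is locally modelled on an affine Schubert variety, hence normal and Cohen-Macaulay. In the other Dynkin types the module schemes are generically smooth, with components indexed by rigid syzygies.
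\end{abstract}

\maketitle

\section{Introduction}

The modules of a fixed dimension vector $\bd$ over a finite dimensional algebra $A$ are the points of an affine scheme $\md(A,\bd)$. For a path algebra this scheme is a vector space. In the presence of relations it can be reducible, singular and non-reduced, and for most wild algebras even its irreducible components are unknown \cite{CBS}.

A wild algebra may nevertheless have very few syzygies. Let $A$ be Iwanaga-Gorenstein of Gorenstein dimension at most 1, for example a 2-Calabi-Yau tilted algebra \cite{KR}. The submodules of projective modules then form a Frobenius category $\cmp A$, whose stable category $\scmp A$ is the singularity category of $A$ \cite{Bu}. Schiffler and Serhiyenko \cite{SS} showed that $\rad A$ generates $\scmp A$ under extensions, and they determined when deleting a vertex of a 2-Calabi-Yau tilted algebra leaves this category unchanged. Their motivation is that syzygies remain accessible when the whole module category is not. We ask what the syzygy category says about the remaining modules, and we show that it determines all singularities of all module schemes.

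\smallskip
Our first result is a geometric counterpart of the generation theorem in \cite{SS}. Put $P_\bd=\bigoplus_i P(i)^{d_i}$. Every module $M$ of dimension vector $\bd$ is canonically a quotient of $P_\bd$, and we write $\omega(M)$ for the kernel.

\begin{thm}[Theorem \ref{thm syz}]\label{intro1}
Let $A$ be Iwanaga-Gorenstein of Gorenstein dimension at most 1. The modules of the form $\omega(M)$ are exactly the modules that degenerate to $\bigoplus_i(\rad P(i))^{d_i}$. The module schemes at $M$ and at $\omega(M)$ are smoothly equivalent.
\end{thm}

Here two pointed schemes are \emph{smoothly equivalent} if a third pointed scheme maps smoothly to both. We call two algebras \emph{dg singularly equivalent} if the standard dg enhancements of their singularity categories are quasi-equivalent. The following is our main theorem.

\begin{thm}[Theorem \ref{thm main}]\label{intro2}
Let $A$ and $B$ be dg singularly equivalent Iwanaga-Gorenstein algebras of Gorenstein dimension at most 1. Let $M\in\md\,A$ and $M'\in\md\,B$ be any two modules whose images in the singularity categories correspond. Then the module scheme of $A$ at $M$ is smoothly equivalent to the module scheme of $B$ at $M'$.
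\end{thm}

The two algebras may have different numbers of vertices and different representation types. The bound on the Gorenstein dimension is sharp, see Example~\ref{ex sharp}.

\subsection{Finite CM-type}
If $A$ has only finitely many indecomposable syzygies, then by a theorem of Muro \cite{Mu} a triangle equivalence suffices to transfer the singularities. Thus all algebras of one finite CM-type have the same singularities, and it is enough to study one of them.

Let $B_{N,\ell}$ be the path algebra of the oriented $N$-cycle modulo the paths of length $\ell\ge2$.

\begin{thm}[Theorem \ref{thm schubert}]\label{intro3}
Let $A$ be Iwanaga-Gorenstein of Gorenstein dimension at most 1, and suppose that $\scmp A$ is triangle equivalent to the stable module category of $\prod_s B_{N_s,\ell_s}$.
\begin{enumerate}
\item[(a)] Every irreducible component of every $\md(A,\bd)$ is, at each point, smoothly equivalent to a product of affine Schubert varieties. It is normal and Cohen-Macaulay, and in characteristic zero it has rational singularities.
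\item[(b)] All schemes $\md(A,\bd)$ are reduced if and only if $\ell_s\le N_s$ for all $s$.
\end{enumerate}
\end{thm}

The 2-cluster category of type $\mathbb A_{N-2}$ is the stable module category of $B_{N,N-1}$. We therefore obtain the following.

\begin{corollary}[Corollary \ref{cor A}]\label{intro4}
The module schemes of a 2-Calabi-Yau tilted algebra of CM-type $\mathbb A$, in particular those of a dimer tree algebra, are reduced, and their irreducible components are normal and Cohen-Macaulay.
\end{corollary}

The same holds for quiver Grassmannians of projective modules and, in characteristic zero, for moduli spaces of semistable modules.

\begin{remark}
In CM-types $\mathbb D$ and $\mathbb E$ our results are weaker. We show that the singularities depend only on the type, that the schemes are generically smooth, and that their components correspond to rigid syzygies (Theorem~\ref{thm dynkin}). We do not prove reducedness or normality in these types. Nor do we classify the algebras of finite CM-type, which is the problem raised in \cite{SS}.
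\end{remark}

\subsubsection*{Related work}
Richmond \cite{Ri} stratified module varieties by the isomorphism class of the syzygy, and Section~\ref{sect 2} is a scheme-theoretic refinement of her construction in Gorenstein dimension 1. Skowro\'nski and Zwara \cite{SZ} proved that derived equivalences of selfinjective algebras preserve singularities. Versal deformation rings of Cohen-Macaulay modules were compared along singular equivalences of Morita type in \cite{BGV,VM}. Theorem~\ref{intro2} covers all modules and all dg singular equivalences, and Proposition~\ref{prop comp} also compares individual components. Module schemes of gentle algebras were studied in \cite{GLS}. A similar link between module varieties and a triangulated category appears in \cite{KS} for graded quiver varieties. For the algebras $B_{N,\ell}$ themselves we use Lusztig's embedding into affine flag varieties \cite{Lu} and G\"ortz's method for proving reducedness \cite{Go}.

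\smallskip
Theorem~\ref{intro1} is proved in Section~\ref{sect 2} and Theorem~\ref{intro2} in Section~\ref{sect 3}. Section~\ref{sect 4} contains the applications.

\section{Syzygies are the modules that degenerate to radicals}\label{sect 2}

Algebras are finite dimensional over an algebraically closed field $\kb$ and are given by a quiver $Q$ with admissible relations. Modules are finitely generated right modules. Throughout this section $A$ is Iwanaga-Gorenstein of Gorenstein dimension at most 1, so that
\[\cmp A=\{Y\mid \Ext^1_A(Y,A)=0\}\]
is the category of submodules of projective modules.

Let $S=\kb^{Q_0}$, and let $\kb^\bd$ be the standard $S$-module of dimension vector $\bd$. For a commutative $\kb$-algebra $C$, the $C$-points of $\md(A,\bd)$ are the $A\otimes C$-module structures on $\kb^\bd\otimes C$ that extend the $S\otimes C$-module structure. The orbits of $\GL_\bd=\prod_i\GL_{d_i}$ are the isomorphism classes. A module $Y$ \emph{degenerates} to $Y'$ if $Y'$ lies in the orbit closure of $Y$. Irreducible components always carry the reduced structure.

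We write $(X,x)\sim(X',x')$ for smooth equivalence at closed points. By Artin approximation, it holds if and only if the completed local rings become isomorphic after adjoining finitely many power series variables to each, see \cite{He}. It preserves being reduced, normal or Cohen-Macaulay, and in characteristic zero it preserves rational singularities.

Let $U_\be\subset\md(A,\be)$ be the locus of modules in $\cmp A$. It is open, by semicontinuity of $\Ext^1_A(-,A)$.

\begin{lemma}\label{lem bundle}
Let $P$ be a projective module. The functor of pairs $(Y,\varphi)$, with $Y\in U_\be(C)$ and $\varphi\in\Hom_{A\otimes C}(Y,P\otimes C)$, is represented by a vector bundle $H_\be(P)\to U_\be$.
\end{lemma}

\begin{proof}
The bar resolution gives a complex of trivial bundles on $\md(A,\be)$,
\[\Hom_S(\kb^\be,P)\xrightarrow{\ \partial\ }\Hom_S(\kb^\be\otimes_SA,P)\longrightarrow\Hom_S(\kb^\be\otimes_SA\otimes_SA,P).\]
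Our functor is the kernel of $\partial$, and the middle cohomology of the fibre at $Y$ is $\Ext^1_A(Y,P)$. Over the local ring at $Y$, the complex is the direct sum of a contractible complex and a complex whose differentials vanish at $Y$. If $Y\in U_\be$, the second summand has zero middle term. Hence $\ker\partial$ is a subbundle whose formation commutes with base change.
\end{proof}

\begin{lemma}\label{lem transfer}
Let $H^\circ\subset H_\be(P)$ be open, let $H^\circ\to X$ be a $\GL_\be$-torsor, and let $(Y,\varphi)\in H^\circ$ map to $x\in X$. Then $(X,x)\sim(U_\be,Y)$. The components $Z$ of $X$ through $x$ correspond bijectively to the components $Z'$ of $U_\be$ through $Y$, and $(Z,x)\sim(Z',Y)$.
\end{lemma}

\begin{proof}
Both maps out of $H^\circ$ are smooth, and their nonempty fibres are irreducible. Under such a map, the preimage of a component that meets the image is irreducible and reduced, and every component of the source arises in this way.
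\end{proof}

Now let $P_\bd=\kb^\bd\otimes_SA$, and let $\be$ be the dimension vector of $\rad P_\bd$. As an $S$-module, $P_\bd=\kb^\bd\oplus\rad P_\bd$. We identify the second summand with $\kb^\be$ and let $p$ be the projection onto it. For $M\in\md(A,\bd)(C)$, multiplication gives an epimorphism $\pi_M\colon P_\bd\otimes C\to M$, which is the identity on $\kb^\bd\otimes C$. The map
\[\iota_M\colon\kb^\be\otimes C\to P_\bd\otimes C,\qquad x\mapsto x-\pi_M(x),\]
is a bijection onto $\ker\pi_M$ and satisfies $p\,\iota_M=1$. Transporting the module structure of $\ker\pi_M$ along $\iota_M$ defines a morphism of schemes $\omega\colon\md(A,\bd)\to U_\be$.

\begin{thm}\label{thm syz}
With this notation, the following statements hold.
\begin{enumerate}
\item[(a)] The morphism $\Psi\colon\GL_\be\times\md(A,\bd)\to U_\be$, $(g,M)\mapsto g\cdot\omega(M)$, is isomorphic to the projection of an open subset of $H_\be(P_\bd)$.
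\item[(b)] The image of $\Psi$ is the set of modules that degenerate to $\rad P_\bd$.
\item[(c)] We have $(\md(A,\bd),M)\sim(U_\be,\omega(M))$, and likewise for the components through these points.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $H^\circ\subset H_\be(P_\bd)$ be the open subscheme on which $p\varphi$ is invertible. We map $\GL_\be\times\md(A,\bd)$ to $H^\circ$ by $(g,M)\mapsto(g\cdot\omega(M),\iota_Mg^{-1})$. Conversely, let $(Y,\varphi)\in H^\circ(C)$. Then $\varphi(Y)$ is a complement of $\kb^\bd\otimes C$, so the quotient by $\varphi(Y)$ is a module structure $M$ on $\kb^\bd\otimes C$. The quotient map is $A$-linear and is the identity on $\kb^\bd\otimes C$, hence equals $\pi_M$. Thus $(Y,\varphi)\mapsto((p\varphi)^{-1},M)$ is an inverse.

(b) Let $M_0$ be the semisimple point of $\md(A,\bd)$. Then $\omega(M_0)=\rad P_\bd$. By (a), the image of $\Psi$ is an open $\GL_\be$-stable neighbourhood of this module, so it contains every module that degenerates to $\rad P_\bd$. Conversely, every $M$ degenerates to $M_0$, and $\omega$ maps the orbit of $M$ into the orbit of $\omega(M)$. Hence $\omega(M)$ degenerates to $\omega(M_0)$.

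(c) This follows from (a) and Lemma~\ref{lem transfer}.
\end{proof}

Let $\Gr_\be(P)$ be the quiver Grassmannian of submodules of $P$ of dimension vector $\be$, with its natural scheme structure.

\begin{corollary}\label{cor gr}
If $P$ is projective and $Y\in\Gr_\be(P)$, then $(\Gr_\be(P),Y)\sim(U_\be,Y)$, and likewise for the components through these points.
\end{corollary}

\begin{proof}
All submodules of $P$ lie in $\cmp A$. The frame bundle of the tautological submodule is therefore the open subset of $H_\be(P)$ on which $\varphi$ is injective. Apply Lemma~\ref{lem transfer}.
\end{proof}

\section{Singular equivalences preserve singularities}\label{sect 3}

Let $A$ and $B$ be Iwanaga-Gorenstein of Gorenstein dimension at most 1. Let $\calt_A$ be the dg category of acyclic complexes of finitely generated projective $A$-modules. For $T\in\calt_A$ put $Z(T)=\textup{cok}(T^{-1}\to T^0)$. Every module in $\cmp A$ is of this form, the complex $\Hom_A(T,A)$ is acyclic, and $Z$ induces an equivalence $H^0\calt_A\cong\scmp A$ \cite{Bu}.

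\begin{definition}
A \emph{dg singular equivalence} between $A$ and $B$ is a chain of $\kb$-linear quasi-equivalences connecting $\calt_A$ and $\calt_B$.
\end{definition}

\subsection{Deformations of complete resolutions}
Let $(C,\fm)$ range over the commutative local Artin $\kb$-algebras with residue field $\kb$. For a module $Y$, let $\Def_Y(C)$ be the set of isomorphism classes of $C$-free $A\otimes C$-modules $\caly$ together with an isomorphism $\caly/\fm\caly\cong Y$. This functor has a hull $R(Y)$ \cite{Sch}. Forgetting the basis is a smooth map from the formal neighbourhood of $Y$ in $\md(A,\be)$ to $\Def_Y$. Therefore
\begin{equation}\label{eq hull}
\widehat{\mathcal O}_{\md(A,\be),Y}\cong R(Y)[[x_1,\dots,x_r]]
\end{equation}
for some $r$, and the tautological deformation is induced from the versal one.

For a dg algebra $E$, let $\Def_E(C)$ be the set of $\alpha\in E^1\otimes\fm$ with $d\alpha+\alpha^2=0$, modulo the gauge action of $1+E^0\otimes\fm$. We use two standard facts, both valid in any characteristic. The functor $\Def_E$ has tangent space $H^1(E)$, and it has a hull if this space is finite dimensional. A quasi-isomorphism $E\to E'$ induces an isomorphism $\Def_E\to\Def_{E'}$ \cite[Theorem 8.1]{ELO}.

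Let $T\in\calt_A$, $Y=Z(T)$ and $E=\End(T)$. An element $\alpha$ as above defines a complex $T_\alpha=(T\otimes C,d+\alpha)$. This is a complex of free $C$-modules with acyclic reduction, so it is contractible over $C$. Hence $Z(T_\alpha)$ is a deformation of $Y$, and we obtain a map $\Def_E\to\Def_Y$.

To keep track of components we need one more invariant. For $V\in\cmp A$ and $\caly\in\Def_Y(C)$, put
\[L_V(\caly)=\textup{im}\big(\Hom_{A\otimes C}(V\otimes C,\caly)\to\sHom_A(V,Y)\big).\]

\begin{lemma}\label{lem def}
With the notation above, the following hold.
\begin{enumerate}
\item[(a)] The map $\Def_E\to\Def_Y$ is smooth and is bijective on tangent spaces.
\item[(b)] If $V=Z(T_V)$, then $L_V(Z(T_\alpha))$ is the image of the reduction map
\[H^0\big(\Hom(T_V,T)\otimes C,\,d+\alpha\big)\longrightarrow H^0\,\Hom(T_V,T).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C\to\bar C$ be surjective with kernel $J$. Suppose we are given $\bar\alpha$ over $\bar C$, a deformation $\caly$ over $C$, and an isomorphism of deformations $\caly\otimes_C\bar C\cong Z(T_{\bar\alpha})$. We must lift $T_{\bar\alpha}$ to a complex $T_\alpha$ with $Z(T_\alpha)\cong\caly$.

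The epimorphism $T^0\otimes\bar C\to\caly\otimes_C\bar C$ lifts to an epimorphism $T^0\otimes C\to\caly$. Its kernel is $C$-free and reduces to the kernel over $\bar C$. Repeating this step constructs $T_\alpha$ in degrees $\le0$.

Since $\caly$ is $C$-free, we have $\Ext^1_{A\otimes C}(\caly,T^1)=\Ext^1_A(Y,T^1)=0$. The module $T^1\otimes J$ is filtered by copies of $T^1$, so $\Ext^1_{A\otimes C}(\caly,T^1\otimes J)=0$ as well. Hence the map $\caly\otimes_C\bar C\to T^1\otimes\bar C$ lifts to $\caly\to T^1\otimes C$. The lift is injective modulo $\fm$, so it is injective with $C$-free cokernel. This cokernel is a deformation of $T^1/Y\in\cmp A$, and repeating the step constructs $T_\alpha$ in positive degrees.

This proves smoothness. In particular the tangent map is surjective. It is bijective because both tangent spaces have the dimension of $\Ext^1_A(Y,Y)$.

(b) A cocycle of degree $0$ is a chain map $T_V\otimes C\to T_\alpha$, and it induces a map $V\otimes C\to Z(T_\alpha)$. Conversely, any such map extends to a chain map. In degrees $\le0$ this follows from projectivity and the exactness of $T_\alpha$. In positive degrees it follows from the acyclicity of $\Hom_A(T_V,T^j\otimes C)$.
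\end{proof}

\begin{prop}\label{prop hull}
Fix a dg singular equivalence between $A$ and $B$. Let $Y\in\cmp A$ and $Y'\in\cmp B$ correspond in the stable categories. Then $\Def_Y$ and $\Def_{Y'}$ have a common hull $R$ with the following property. For every local homomorphism $R\to C$, the induced deformations $\caly,\caly'$ satisfy
\[\dim L_V(\caly)=\dim L_{V'}(\caly')\]
whenever $V\in\cmp A$ and $V'\in\cmp B$ correspond.
\end{prop}

\begin{proof}
We use Tabuada's model structure on dg categories \cite{Ta}, in which every object is fibrant. The equivalence is represented by quasi-equivalences $\calt_A\leftarrow\mathcal D\to\calt_B$, and after a factorization we may assume that $\mathcal D\to\calt_A\times\calt_B$ is a fibration. Fibrations lift isomorphisms in $H^0$. Hence every pair of corresponding objects is the image of a single object of $\mathcal D$.

Write $Y=Z(T)$ and $Y'=Z(T')$, and choose $D\in\mathcal D$ over $(T,T')$. The quasi-isomorphisms $\End(T)\leftarrow\End(D)\to\End(T')$ identify the three deformation functors. Let $R$ be a hull of $\Def_{\End(D)}$. By Lemma~\ref{lem def}(a), it is a hull of $\Def_Y$ and of $\Def_{Y'}$.

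Choose also $D_V\in\mathcal D$ over $(T_V,T_{V'})$, and let $\alpha\in\End(D)^1\otimes\fm$ represent a given homomorphism $R\to C$. The complex $(\Hom(D_V,D)\otimes C,d+\alpha)$ maps to the corresponding complexes for $A$ and for $B$. These maps are quasi-isomorphisms modulo $\fm$, hence quasi-isomorphisms, because $\fm$ is nilpotent. They commute with reduction, so Lemma~\ref{lem def}(b) gives the claim.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm main}
Fix a dg singular equivalence between $A$ and $B$. If $M\in\md(A,\bd)$ and $M'\in\md(B,\bd')$ correspond in the singularity categories, then
\[(\md(A,\bd),M)\sim(\md(B,\bd'),M').\]
In particular, the same singularities occur in the module schemes of $A$ and of $B$.
\end{thm}

\begin{proof}
In the singularity category, $\omega(M)\cong M[-1]$ and $\omega(M')\cong M'[-1]$. Thus $\omega(M)$ and $\omega(M')$ correspond in the stable categories. By Proposition~\ref{prop hull} and \eqref{eq hull}, the module schemes at these two syzygies are smoothly equivalent. Theorem~\ref{thm syz}(c) now gives the first claim. The second follows because every object of the singularity category is represented by a module.
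\end{proof}

\begin{example}\label{ex sharp}
Let $A$ be given by the quiver $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$ with the relation $\alpha\beta=0$. It has global dimension 2, so it is singularly equivalent to $\kb$. However, $\md(A,(1,1,1))$ is the singular curve $xy=0$. Thus Theorem~\ref{thm main} fails in Gorenstein dimension 2.
\end{example}

\subsection{Irreducible components}
Theorem~\ref{thm main} matches formal branches, but a priori one irreducible component could have several branches at a point. The next result excludes this.

\begin{prop}\label{prop comp}
Let $A$ be dg singularly equivalent to a selfinjective algebra $B$ of finite representation type. Assume that all components of all module schemes of $B$ are normal. Then every component of $\md(A,\bd)$, or of $\Gr_\be(P)$ with $P$ projective, is at each point smoothly equivalent to a component of a module scheme of $B$.
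\end{prop}

\begin{proof}
By Theorem~\ref{thm syz}(c) and Corollary~\ref{cor gr}, it suffices to treat a component of $U_\be$ at a point $Y$. Choose a corresponding $B$-module $Y'$ and a common hull $R$ as in Proposition~\ref{prop hull}. By \eqref{eq hull}, the minimal primes $\fp$ of $R$ index the formal branches at $Y$ and also those at $Y'$. Let $Z_\fp$ and $Z'_\fp$ be the components containing these branches.

Let $V\in\cmp A$, and let $\gamma\colon R\to O=\kb[[t]]$ be a local homomorphism. Lift $\gamma$ to the ring \eqref{eq hull}. This gives an $O$-free $A\otimes O$-module $\caly$ with special fibre $Y$. Let $K=\kb((t))$. The module $\Hom_{A\otimes O}(V\otimes O,\caly)$ is the kernel of a matrix over $O$. By the Smith normal form, for $n\gg0$ the image of
\[\Hom(V\otimes O/t^n,\caly/t^n\caly)\to\Hom_A(V,Y)\]
has dimension $\dim_K\Hom(V\otimes K,\caly\otimes_OK)$. This image contains all maps that factor through a projective module. Hence, for $n\gg0$, the codimension of $L_V(\caly/t^n\caly)$ in $\sHom_A(V,Y)$ is
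\[\delta_V(\gamma)=\dim\Hom_A(V,Y)-\dim_K\Hom(V\otimes K,\caly\otimes_OK).\]

Let $\delta_V(\fp)$ be the maximum of $\delta_V(\gamma)$ over all $\gamma$ that vanish on $\fp$. A formal branch is dense in its component. Moreover, any nonzero element of a complete local domain with residue field $\kb$ survives under some local homomorphism to $O$. By semicontinuity we obtain
\begin{equation}\label{eq delta}
\delta_V(\fp)=\dim\Hom_A(V,Y)-\min_{X\in Z_\fp}\dim\Hom_A(V,X).
\end{equation}
The same formula holds over $B$. Proposition~\ref{prop hull} shows that $\delta_V(\fp)=\delta_{V'}(\fp)$ for corresponding $V$ and $V'$.

Now suppose that $Z_\fp=Z_{\mathfrak q}$. By \eqref{eq delta}, we have $\delta_V(\fp)=\delta_V(\mathfrak q)$ for all $V$, and so $\delta_{V'}(\fp)=\delta_{V'}(\mathfrak q)$ for all $B$-modules $V'$. Since $B$ is of finite representation type, $Z'_\fp$ and $Z'_{\mathfrak q}$ are the orbit closures of modules $X_\fp$ and $X_{\mathfrak q}$. Formula \eqref{eq delta} for $B$ gives
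\[\dim\Hom_B(V',X_\fp)=\dim\Hom_B(V',X_{\mathfrak q})\qquad\text{for all }V'.\]
By Auslander's theorem \cite{Au}, this implies $X_\fp\cong X_{\mathfrak q}$. Thus $Z'_\fp=Z'_{\mathfrak q}$. A normal variety has only one formal branch at each point, so $\fp=\mathfrak q$.

Therefore $Z_\fp$ has a single branch at $Y$. Completed local rings of varieties are reduced, so those of $Z_\fp$ at $Y$ and of $Z'_\fp$ at $Y'$ are both power series rings over $R/\fp$.
\end{proof}

\section{Applications in finite CM-type}\label{sect 4}

We use the following theorem of Muro \cite{Mu}. Over a perfect field, a Hom-finite idempotent complete triangulated category with finitely many indecomposable objects has at most one dg enhancement up to Morita equivalence. Since $\calt_A$ is pretriangulated and $H^0\calt_A$ is idempotent complete, this has the following consequence.

\begin{lemma}\label{lem muro}
If $A$ is of finite CM-type and there is a $\kb$-linear triangle equivalence $\scmp A\cong\scmp B$, then $A$ and $B$ are dg singularly equivalent.
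\end{lemma}

\subsection{Selfinjective Nakayama algebras}
We first collect what is known about Schubert varieties in the partial affine flag varieties of $\GL_m$. They are normal and Cohen-Macaulay, they have rational singularities, and their scheme-theoretic intersections are reduced. See \cite[Section 4]{Go}, \cite{Fa} and \cite[Sections 8 and 9]{PR}. The last property comes from a Frobenius splitting compatible with all Schubert subvarieties.

The following proposition combines the ideas of \cite{Lu} and \cite{Go}.

\begin{prop}\label{prop nak}
Every component of a module scheme of $B=B_{N,\ell}$ is, at each point, smoothly equivalent to an affine Schubert variety. All module schemes of $B$ are reduced if and only if $\ell\le N$.
\end{prop}

\begin{proof}
Every $B$-module embeds into a projective module $P$. By Corollary~\ref{cor gr}, we may work with $\Gr_\be(P)$.

Let $H$ be the completed path algebra of the $N$-cycle, and let $t\in H$ be the sum of the paths of length $N$. Write $P=\widehat P/\textup{rad}^\ell\widehat P$ with $\widehat P$ a projective $H$-module. The arrows act injectively on $\widehat P$. So we may view $\widehat P$ as a chain of $\kb[[t]]$-lattices in $\kb((t))^m$,
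\[\cdots\subset E_j\subset E_{j+1}\subset\cdots,\qquad E_{j+N}=t^{-1}E_j.\]
The submodule $\textup{rad}^\ell\widehat P$ is then the chain $(E_{j-\ell})_j$. A submodule of $P$, over any base ring, is the same as a periodic lattice chain $(L_j)_j$ with $E_{j-\ell}\subset L_j\subset E_j$ for all $j$. Fixing $\be$ fixes the volumes of the $L_j$, and thereby a connected component $\mathcal F$ of a partial affine flag variety. As schemes,
\[\Gr_\be(P)=\bigcap_{j=1}^NX_j,\qquad X_j=\{L\in\mathcal F\mid E_{j-\ell}\subset L_j\subset E_j\}.\]
Each $X_j$ is stable under the stabilizer of the chain $E$, which contains an Iwahori subgroup. Hence the components of $\Gr_\be(P)$ are Schubert varieties.

Let $\ell\le N$. Then $t$ annihilates $E_j/E_{j-\ell}$, so the possible lattices $L_j$ form an ordinary Grassmannian. The scheme $X_j$ is a bundle of partial flag varieties over this Grassmannian. Being smooth, irreducible and Iwahori-stable, it is a Schubert variety. Thus the intersection of the $X_j$ is reduced.

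Let $\ell>N$. The coordinate ring of $\md(B,(1,\dots,1))$ is the quotient of $\kb[a_1,\dots,a_N]$ by the monomials of degree $\ell$ given by paths. In this ring $a_1\cdots a_N$ is nonzero and nilpotent.
\end{proof}

\subsection{CM-type $\mathbb A$}

\begin{thm}\label{thm schubert}
Let $A$ be Iwanaga-Gorenstein of Gorenstein dimension at most 1. Suppose that $\scmp A\cong\smd B$ as $\kb$-linear triangulated categories, where $B=\prod_sB_{N_s,\ell_s}$.
\begin{enumerate}
\item[(a)] Every component of $\md(A,\bd)$, and of $\Gr_\be(P)$ for $P$ projective, is at each point smoothly equivalent to a product of affine Schubert varieties. It is normal and Cohen-Macaulay, and in characteristic zero it has rational singularities.
\item[(b)] These schemes are all reduced if and only if $\ell_s\le N_s$ for all $s$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem muro}, $A$ and $B$ are dg singularly equivalent. The module schemes of $B$ are products of those of its factors. Part (a) follows from Propositions~\ref{prop nak} and \ref{prop comp}. Part (b) follows from Proposition~\ref{prop nak}, Theorem~\ref{thm main} and Corollary~\ref{cor gr}.
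\end{proof}

We say that $A$ has \emph{CM-type} $\Delta$ if $\scmp A$ is triangle equivalent to the 2-cluster category of the Dynkin diagram $\Delta$. By \cite{SS3,SS4}, a dimer tree algebra of total weight $2N$ has CM-type $\mathbb A_{N-2}$. This applies in particular to $B_{N,N-1}$, the Jacobian algebra of a single $N$-cycle.

\begin{corollary}\label{cor A}
Let $A$ be a 2-Calabi-Yau tilted algebra whose CM-type is $\mathbb A_n$, or a disjoint union of such diagrams. For example, $A$ may be any dimer tree algebra.
\begin{enumerate}
\item[(a)] The schemes $\md(A,\bd)$, and $\Gr_\be(P)$ for $P$ projective, are reduced. Their components are normal and Cohen-Macaulay, with rational singularities in characteristic zero.
\item[(b)] In characteristic zero, King's moduli spaces \cite{Ki} of semistable $A$-modules are reduced. Their components are normal and Cohen-Macaulay, with rational singularities.
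\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Theorem~\ref{thm schubert} with $\ell_s=N_s-1$. For (b), a good quotient of a reduced scheme is reduced. Each component of the moduli space is the image of the semistable locus $Z^{ss}$ of a component $Z$ of $\md(A,\bd)$. Since $\GL_\bd$ is linearly reductive, this image is the good quotient of $Z^{ss}$. It has rational singularities by Boutot's theorem \cite{Bo}, and so it is normal and Cohen-Macaulay.
\end{proof}

\begin{example}
The five algebras in \cite[Figure 1]{SS} have between four and six vertices, and all have CM-type $\mathbb A_2$. So the singularities of their module schemes are exactly those of the matrix equations
\[abc=bcd=cda=dab=0,\]
where $a,b,c,d$ are cyclically composable matrices of arbitrary sizes.
\end{example}

\subsection{Arbitrary Dynkin type}
The next result applies to the skew group algebras of type $\mathbb D$ and to the examples of type $\mathbb E$ in \cite{SS5}.

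\begin{thm}\label{thm dynkin}
Let $A$ be a 2-Calabi-Yau tilted algebra of CM-type $\Delta$.
\begin{enumerate}
\item[(a)] The singularities occurring in the module schemes of $A$ depend only on $\Delta$.
\item[(b)] The components of $\md(A,\bd)$ are the closures of the sets $\{M\mid\omega(M)\cong Y\}$, where $Y$ runs over the modules with $\Ext^1_A(Y,Y)=0$ that degenerate to $\rad P_\bd$.
\item[(c)] The scheme $\md(A,\bd)$ is smooth along each of these sets, and the component indexed by $Y$ has dimension
\[\dim\Hom_A(Y,P_\bd)-\dim\End_A(Y).\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemma~\ref{lem muro} and Theorem~\ref{thm main}.

Since $U_\be$ has finitely many orbits, each of its components is the orbit closure of some module $Y$. Every indecomposable object of a 2-cluster category of Dynkin type is rigid \cite{Th}. So if $Y$ were not rigid, we could write $Y=X\oplus X'\oplus Y''$ with a non-split sequence $0\to X'\to E\to X\to0$. Then $E\oplus Y''\in\cmp A$ would degenerate properly to $Y$, which is impossible. Hence $Y$ is rigid. Conversely, by Voigt's lemma \cite{Ga}, the orbit of a rigid module is an open subscheme, which is smooth and whose closure is a component.

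By Theorem~\ref{thm syz}, the components of $\md(A,\bd)$ correspond to the components of $U_\be$ that contain $\rad P_\bd$. This gives (b) and the smoothness in (c). Finally, the preimage under $\Psi$ of the orbit of $Y$ has dimension
\[\dim\GL_\be-\dim\End_A(Y)+\dim\Hom_A(Y,P_\bd),\]
and subtracting $\dim\GL_\be$ gives the formula.
\end{proof}

\end{document}
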